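\documentclass[a4paper,amsfonts,amssymb,amsmath,reprint,nofootinbib]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage{xspace}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\newcommand{\select}{\textsc{Select}\xspace}
\newcommand{\prepare}{\textsc{Prepare}\xspace}
\newcommand{\CX}{\textsc{cx}\xspace}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\Add}{\mathrm{Add}}
\newcommand{\F}{\mathbb{F}}

\begin{document}
\title{Linear combination of unitaries with an asymptotically optimal\\
two-qubit gate count and no work qubits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The select oracle is usually the most expensive part of a linear combination of
unitaries (LCU) circuit. For $L$ Pauli strings on $n$ qubits, the multiplexor
compilation of Sze \emph{et al.} uses $2^{\lceil\log_2L\rceil}(2n+1)-n-2$
two-qubit gates, and the best known asymptotic counts rely on a number of work
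qubits polynomial in $L$. In this work, we compile the oracle exactly, with no
work qubits, into single-qubit gates and $O(n+nL/\log(nL))$ \CX gates. We prove
that this is optimal up to a constant factor, for the oracle and for the whole
block encoding, even among circuits with unlimited work qubits. When $L$ is
exponential in $n$, the count is $O(L)$. The main ingredient is a multiplexed
adder that loads $\Theta(\log L)$ bits per \CX gate. This saving sets in only
for very large $L$, so we also give a second circuit, which improves on the
count of Sze \emph{et al.} at every size, by a factor tending to two. The adder
also yields optimal ancilla-free circuits for Boolean oracles, permutations and
sparse states.
\end{abstract}
\maketitle

\section{Introduction}

Simulating Hamiltonian dynamics is one of the main intended uses of a quantum
computer. Several of the best algorithms for it express the Hamiltonian, or a
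truncated Taylor series of the propagator, as a linear combination of unitaries
(LCU)~\cite{ChildsWiebe,Berry,Gilyen}. In the most common setting the unitaries
are $L$ Pauli strings on $n$ qubits, indexed by $k=\lceil\log L\rceil$ address
qubits.\footnote{Logarithms are to base two. A \emph{work qubit} is any qubit
other than the $n$ system qubits and the $k$ address qubits.} Preparing the
coefficients takes $O(L)$ gates. Applying the addressed string, which is the
task of the \select oracle, takes of order $nL$ gates with standard methods.

Many constructions of \select, and of the closely related table lookup, have
been proposed. Unary iteration~\cite{Babbush} uses $O(nL)$ gates and about $k$
work qubits. Further work qubits reduce the depth~\cite{ZhangYuan} or the
non-Clifford count~\cite{Low,Motlagh,Sunderhauf}, and sharing gates between
table entries roughly halves the \CX count on large examples~\cite{Caesura}.
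For structured operators, a good assignment of addresses can make \select very
cheap~\cite{Nibbi,Huang}. Sze \emph{et al.}~\cite{Sze} avoid work qubits by
treating \select as a product of quantum multiplexors. Their count,
\begin{equation}\label{eq:sze}
2^k(2n+1)-n-2,
\end{equation}
was small enough for an LCU experiment on a trapped-ion computer. The best
asymptotic bound that we know for arbitrary tables is due to Nie and
Zi~\cite{NieZi}, who build on Lupanov's method~\cite{Lupanov}. With
$1\le m\le\Theta(2^k/k)$ work qubits, they implement any Boolean oracle with $k$
inputs and $n$ outputs in $O(n2^k/\log(k+m))$ gates. Two such oracles and a
diagonal gate make up \select. This saves a factor $\log L$ when
$m=L^{\Omega(1)}$, but only $\log\log L$ when $m$ is polynomial in $k$.

For a fixed finite gate set, counting shows that a saving of $\log L$ requires a
circuit of width $L^{\Omega(1)}$~\cite{NieZi}. The model of Ref.~\cite{Sze},
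however, allows arbitrary single-qubit gates, and the corresponding counting
argument then gives a weaker bound. Whether continuous angles can take the place
of work qubits has been left open. Li and Luo~\cite{LiLuo} met the same gap in
sparse state preparation. They proved a width-dependent lower bound under a
restriction on the rotation gates, and asked whether the restriction can be
removed.

In this work, we show that continuous angles do take the place of work qubits.
For $2\le L\le4^n$, the worst-case \CX count of \select is
\begin{equation}\label{eq:main}
\Theta\!\left(n+\frac{nL}{\log(nL)}\right).
\end{equation}
The upper bound is exact and uses no work qubits, while the lower bound allows
approximation and any number of them. Our circuit stores each table entry in the
rotation angles in $L^{\Omega(1)}$ disjoint ways, with only constant overhead in
the number of angles. One pass over the angles can then apply any of
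$L^{\Omega(1)}$ multiples of the entry as a phase, and a Fourier transform reads
out $\Theta(\log L)$ bits. The redundant encoding is a real-valued form of
Reed's decoding identity~\cite{Reed}, whose binary version is used for private
information retrieval in Ref.~\cite{Vajha}. Related ideas appear in coin
weighing~\cite{Lindstrom} and in the mass production of Boolean functions and
diagonal unitaries~\cite{Uhlig,Kretschmer}. Mass production serves many address
registers at once, whereas we use the redundancy to extract many bits for a
single address. Because the resulting constants are large, we also give a
simpler circuit that lowers the leading term of Eq.~\eqref{eq:sze} from $2n2^k$
to $n2^k$ and has a smaller count for all $n$ and $k$.

Section~\ref{sec:lcu} fixes the notation and the cost model.
Section~\ref{sec:method} derives both circuits. Section~\ref{sec:results} gives
the optimality statement, numerical values of the counts and further
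consequences, and Sec.~\ref{sec:discussion} discusses the limitations. The
remaining proofs are in the appendices.

\section{Pauli sums and linear combination of unitaries}\label{sec:lcu}

Consider an operator
\begin{equation}
\Upsilon=\sum_{\ell=0}^{L-1}\alpha_\ell\mathcal P_\ell,\qquad
\mathcal P_\ell=e^{i\phi_\ell}\bigotimes_{j=0}^{n-1}P_{\ell,j},
\end{equation}
with $\alpha_\ell>0$, real phases $\phi_\ell$ and $P_{\ell,j}\in\{I,X,Y,Z\}$.
An example is the classically expanded Taylor series of $e^{-iHt}$ used in
Ref.~\cite{Sze}. Equal strings can be merged, so we assume $2\le L\le4^n$, which
gives $k\le2n$. We set $\mathcal P_\ell=I$ for $L\le\ell<2^k$ and write
$|\alpha|_1=\sum_\ell\alpha_\ell$. The two oracles are defined by
\begin{align}
\prepare\ket{\bar0}&=\sum_{\ell=0}^{L-1}\sqrt{\alpha_\ell/|\alpha|_1}\,\ket\ell,\\
\select&=\sum_{\ell=0}^{2^k-1}\ket\ell\bra\ell\otimes\mathcal P_\ell .
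\end{align}
Then $U=\prepare^\dagger\cdot\select\cdot\prepare$ satisfies
$\bra{\bar0}U\ket{\bar0}=\Upsilon/|\alpha|_1$. In general, we say that a circuit
$U$ \emph{encodes} an operator $O$ to error $\epsilon$ if
$\|\bra{\bar0}U\ket{\bar0}-O\|\le\epsilon$ in operator norm, where
$\ket{\bar0}$ is the all-zero state of the qubits on which $O$ does not act.

As in Ref.~\cite{Sze}, circuits consist of \CX gates and arbitrary single-qubit
gates, and the cost is the number of \CX gates. Adjacent single-qubit gates can
be merged, so the total number of gates is at most a constant times the cost,
plus the number of qubits.

\section{Method}\label{sec:method}

\subsection{Quantum multiplexor gates}\label{sec:mux}

A multiplexor applies to its target a unitary that depends on the basis state
$\ket x$ of its controls. We omit the projectors and write, for example,
$e^{i\vartheta(x)Z}$ for $\sum_x\ket x\bra x\otimes e^{i\vartheta(x)Z}$. We use
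the following standard constructions, none of which needs work qubits.

For any real function $\vartheta$ of $j\ge1$ bits, the multiplexed rotations
$e^{i\vartheta(x)Z}$ and $e^{i\vartheta(x)X}$ cost at most $2^j$ \CX gates,
arranged in a Gray code~\cite{Mottonen,Shende}. A cascade of such rotations
implements any $j$-qubit diagonal unitary, or prepares any $j$-qubit state with
nonnegative amplitudes, at cost $2^j-2$. A general state costs
$O(2^j)$~\cite{Shende}. A single-qubit gate with one control costs two \CX
gates, or one if it is a Pauli gate, and with $j$ controls it costs
$O(j^2)$~\cite{Barenco}.

Following Ref.~\cite{Sze}, we compile \select one system qubit at a time. It is
enough to apply $P_{\ell,j}$ up to a phase that depends only on $\ell$. One
diagonal gate on the address register, of cost $2^k-2$, then corrects all of
these phases and supplies $e^{i\phi_\ell}$.

The compilation of Ref.~\cite{Sze} works for arbitrary single-qubit gates in
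place of the $P_{\ell,j}$. That family has $3n2^k$ real parameters and therefore
needs $\Omega(n2^k)$ gates. Any asymptotic improvement must use the fact that
the $P_{\ell,j}$ come from a finite set.

\subsection{Multiplexed Pauli gates}\label{sec:pauli}

We begin with the simpler circuit. It is a permutation branching
program~\cite{Barrington} combined with a covering of the Boolean cube by
Hamming balls, a device familiar from classical circuit synthesis.

Label $I,X,Y,Z$ by the elements $0,1,\omega,\omega^2$ of the field $\F_4$, and
let $P(c)$ be the Pauli gate with label $c$. Then $P(c)P(c')$ equals $P(c+c')$
up to a phase. Let $C$ be a Clifford gate that permutes $X,Y,Z$ cyclically, so
that $C^\dagger P(c)C=P(\omega c)$. For a set $S$ of address positions, define
\begin{equation}
C_S=C^{\sum_{i\in S}\ell_i},\qquad\chi_S(\ell)=\omega^{\sum_{i\in S}\ell_i},
\end{equation}
where $\ell_i$ is the $i$th bit of $\ell$. The functions $1$ and
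$\omega^{\ell_i}$ form a basis of the $\F_4$-valued functions of one bit. Their
products $\chi_S$ therefore form a basis for $k$ bits, and the label of the
required Pauli gate can be written as $\sum_Sc_S\chi_S(\ell)$ with
$c_S\in\F_4$.

We say that a gate is applied \emph{in frame} $S$ if it is placed between $C_S$
and $C_S^\dagger$. The gate $P(c_S)$ in frame $S$ contributes the term
$c_S\chi_S$ and needs no \CX gate. If $S'$ differs from $S$ only at position
$i$, then
\begin{equation}
\chi_{S'}=\chi_S\,\omega^{\pm\ell_i}
=\chi_S\left[1+(1+\omega^{\pm1})\ell_i\right].
\end{equation}
Hence the term $c_{S'}\chi_{S'}$ can also be applied in frame $S$, using
$P(c_{S'})$ and one Pauli gate controlled by $\ell_i$. This costs one \CX gate.
Moving from frame $S$ to frame $S'$ takes a controlled $C^{\pm1}$, which costs
two.

Now regard the sets $S$ as vertices of the $k$-cube. Let $\mathcal D$ be a set
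of vertices such that every other vertex has a neighbor in $\mathcal D$, and
take a closed walk of length $\Lambda$ that starts at the empty set and visits
all of $\mathcal D$. Changing frames along the walk, we can apply every term at
a total cost of $2\Lambda+2^k-|\mathcal D|$. The walks of
Appendix~\ref{app:walk} bring this down to $\mu_k$, where $\mu_1=1$ and, for
$k\ge2$, $\mu_k$ is the least of the numbers
\begin{equation}\label{eq:mu}
\tfrac32\,2^k\quad\text{and}\quad
2^k+2^{k-\rho}+2^{2^\rho-\rho+1}\quad(4\le2^\rho\le k),
\end{equation}
with $\rho$ an integer. In particular, $\mu_k=[1+O(1/k)]2^k$. The cost of
\select is thus at most
\begin{equation}\label{eq:walk}
n\mu_k+2^k-2 .
\end{equation}
Equation~\eqref{eq:sze} has the same form with $2^{k+1}-1$ in place of $\mu_k$,
so Eq.~\eqref{eq:walk} is strictly smaller for all $n,k\ge1$.

\subsection{Multiplexed addition}\label{sec:adder}

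To go below a constant number of gates per table bit, we first load data by
addition. Fix $b,q\ge1$. Let $a$ and $z$ be control registers of $4b$ and $q$
qubits, $w$ a register of $b$ qubits, and $t$ one more qubit in an arbitrary
state. Given an integer-valued table $F(a,z)$, we want to add it to $w$ modulo
$2^b$.

In the Fourier basis $\ket y$ of $w$, this addition is the phase
$e^{2\pi iyF/2^b}$~\cite{Draper}. The direct implementation uses one multiplexed
rotation for each bit of $y$, and so goes through the table $b$ times. The
following identity, proved in Appendix~\ref{app:signs}, lets us go through it
once. There are an integer
\begin{equation}\label{eq:R}
R\le\tfrac54\left(16^b+15^b\right)
\end{equation}
and signs $\sigma_u(a,y)=\pm1$, for $1\le u\le R$, such that every real function
$\theta(a)$ has real coefficients $c_u$ with
\begin{equation}\label{eq:signs}
\sum_{u=1}^R\sigma_u(a,y)\,c_u=(2y-2^b)\,\theta(a)
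\end{equation}
for all $a\in\{0,1\}^{4b}$ and all integers $0\le y<2^b$. The signs do not
depend on $\theta$, and $R$ is only a constant factor larger than the number of
values of $a$.

We apply Eq.~\eqref{eq:signs} to $\theta(a,z)=\pi F(a,z)/2^b$ for each $z$
separately, which gives coefficients $c_u(z)$. Define
\begin{equation}
K_u=\exp\!\left(\frac{i\pi}4\left[1-\sigma_u(a,y)\right]X_t\right).
\end{equation}
This gate is the identity when $\sigma_u=1$ and $iX_t$ when $\sigma_u=-1$.
Conjugation by $X_t$ reverses a $Z_t$ rotation, so
\begin{equation}\label{eq:D}
D=\prod_{u=1}^RK_u^\dagger\,e^{ic_u(z)Z_t}K_u=e^{i(2y-2^b)\theta(a,z)Z_t}.
\end{equation}
Each of the $R$ rotations $e^{ic_u(z)Z_t}$ has $q$ controls. Neighboring factors
$K_{u+1}K_u^\dagger$ merge into one multiplexed $X$ rotation, which leaves $R+1$
such rotations with $5b$ controls each.

Next we conjugate $D$ by \CX gates from $t$ to every qubit of $y$. When $t=1$,
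these replace $y$ by $2^b-1-y$, and $Z_t$ contributes a minus sign. For both
values of $t$, the resulting phase angle is
\begin{equation}
(2y-2^b+2t)\,\theta=\frac{2\pi yF}{2^b}+\gamma_tF,
\end{equation}
where $\gamma_t=\pi(2^{1-b}t-1)$. Finally, we conjugate by the Fourier transform
on $w$. It consists of Hadamard gates and $b(b-1)/2$ controlled phases, and its
reversal of the bit order is absorbed by relabeling the qubits of $y$. We obtain
\begin{equation}\label{eq:add}
\Add(F):\ \ket w\mapsto e^{i\gamma_tF(a,z)}\ket{w+F(a,z)\bmod2^b},
\end{equation}
with the basis states of $a$, $z$ and $t$ unchanged. The cost is at most
\begin{equation}\label{eq:A}
A=R\,2^q+(R+1)2^{5b}+2b^2 .
\end{equation}
For $q\ge5b$, this is a constant times the number $2^{4b+q}$ of table entries,
although each entry has $b$ bits.

\subsection{Two-valued multiplexed rotations}\label{sec:rot}

We now use the adder to implement $e^{i\varphi f(x)Z_t}$, where $f$ is any
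Boolean function of $k$ bits and $\varphi$ is any angle. There is no clean
register to add into, so we borrow $b$ of the address qubits and treat each of
their possible values in turn. This is the idea of conditionally clean
qubits~\cite{NieZiSun,Khattar}, which is also used in Ref.~\cite{NieZi}.

Split the address as $x=(a,z,w,p)$, with parts of $4b$, $q$, $b$ and $s$ bits,
so that $k=5b+q+s$. Fix a value $v\in\{0,\dots,2^b-1\}$. For each $(a,z)$, list
the $2^s$ bits $f(a,z,v,p)$ in order of $p$. Pad the list with zeros and cut it
into $r=\lceil2^s/b\rceil$ words of $b$ bits, read as integers
$F_1(a,z),\dots,F_r(a,z)$. Put $F_0=F_{r+1}=v$.

For $1\le j\le r$, let $\eta_j(w,p)$ be bit number $p-(j-1)b$ of $w$ if
$(j-1)b\le p<jb$, and zero otherwise. By construction,
\begin{equation}\label{eq:read}
\sum_{j=1}^r\eta_j\big(F_j(a,z),p\big)=f(a,z,v,p).
\end{equation}
The gate $E_j=e^{i\varphi\eta_j(w,p)Z_t/2}$ is a multiplexed rotation with $b+s$
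controls. Consider
\begin{equation}
\begin{split}
W_v={}&\Add(F_{r+1}-F_r)\,E_r\cdots\\
&\cdots\Add(F_2-F_1)\,E_1\,\Add(F_1-F_0).
\end{split}
\end{equation}
The added integers sum to zero. Hence $w$ is restored, and the phases involving
$\gamma_t$ in Eq.~\eqref{eq:add} cancel. When $E_j$ acts, the borrowed register
holds $w-v+F_j$ modulo $2^b$. It follows that
\begin{equation}
\begin{split}
W_v&=e^{i\varphi h_v(x)Z_t/2},\\
h_v(x)&=\sum_{j=1}^r\eta_j(w-v+F_j\bmod2^b,\,p).
\end{split}
\end{equation}
By Eq.~\eqref{eq:read}, $h_v(x)=f(x)$ when $w=v$.

For $w\ne v$ the rotation is unwanted, and we cancel it. Let $T_v$ be the
multiplexed $X$ rotation, controlled by $w$, that equals the identity for $w=v$
and $iX_t$ otherwise. Then $T_v^\dagger W_vT_vW_v$ equals
$e^{i\varphi f(x)Z_t}$ for $w=v$, and the identity for $w\ne v$. Therefore
\begin{equation}
\prod_{v=0}^{2^b-1}T_v^\dagger W_vT_vW_v=e^{i\varphi f(x)Z_t}.
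\end{equation}
This circuit is exact, acts only on the address and the target, and costs at
most
\begin{equation}\label{eq:Bexact}
2^{b+1}\left[(r+1)A+r\,2^{b+s}+2^b\right].
\end{equation}

For large $k$, choose $s=\lceil2\log k\rceil$, $b=\lfloor(k-2s)/10\rfloor$ and
$q=k-5b-s$. Then $q\ge5b+s$, and Eqs.~\eqref{eq:R} and~\eqref{eq:A} give
$A\le[\frac54+o(1)]2^{4b+q}$. Also $r+1=[1+o(1)]2^s/b$ and $b=[1-o(1)]k/10$. The
first term of Eq.~\eqref{eq:Bexact} is thus at most $[\frac52+o(1)]2^k/b$, and
the other two are $O(k^42^{k/5})$. For small $k$, we use the ordinary
multiplexed rotation. The worst-case cost $B_k$ of $e^{i\varphi f(x)Z_t}$
therefore satisfies
\begin{equation}\label{eq:B}
B_k\le\left[25+o(1)\right]\frac{2^k}k .
\end{equation}

\subsection{The \select oracle}\label{sec:select}

Up to a phase, $P_{\ell,j}=X^{f_j(\ell)}Z^{g_j(\ell)}$ for Boolean functions
$f_j$ and $g_j$. Taking $\varphi=\pi/2$ in Sec.~\ref{sec:rot} gives
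$(iZ)^{g_j(\ell)}$, and conjugating the same construction by Hadamard gates
gives $(iX)^{f_j(\ell)}$. Together with the final diagonal gate, \select costs
at most
\begin{equation}\label{eq:packed}
2nB_k+2^k-2\le\left(\left[50+o(1)\right]\frac nk+1\right)2^k,
\end{equation}
where the $o(1)$ term depends only on $k$.

If $n<2^k$, then $\log(nL)\le2k$. Since also $k\le2n$, Eq.~\eqref{eq:packed} is
$O(nL/\log(nL))$. If $n\ge2^k$, then $\log(nL)\le2\log n$, and many system
qubits share the same pattern on any short list of addresses. Treating these
qubits together gives a cost of $O(n+nL/\log n)$, as shown in
Appendix~\ref{app:wide}. In both cases, \select requires at most
\begin{equation}\label{eq:upper}
O\!\left(n+\frac{nL}{\log(nL)}\right)
\end{equation}
\CX gates and no work qubits. The two \prepare circuits add $2(2^k-2)$ gates,
which is within the same bound because $\log(nL)\le3n$. All angles are given by
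explicit sums, and the circuit can be generated in time polynomial in $n$ and
$L$.

\section{Results}\label{sec:results}

The bound of Eq.~\eqref{eq:upper} cannot be improved by more than a constant
factor. In Appendix~\ref{app:lower}, we prove that there is a constant $c>0$
such that, for all $n\ge1$ and $2\le L\le4^n$, each of the following tasks needs
at least $c\,[n+nL/\log(nL)]$ two-qubit gates in the worst case:
\begin{enumerate}
\item encoding \select, for a list of $L$ distinct Pauli strings, to error
$1/8$;
\item encoding $\Upsilon/|\alpha|_1$, for a sum of at most $L$ Pauli strings, to
error $1/(8L^2)$.
\end{enumerate}
Both statements allow arbitrary two-qubit gates and any number of work qubits.
The first completes the proof of Eq.~\eqref{eq:main}. The second shows that
neither reassigning addresses nor abandoning the LCU structure improves the
worst-case order.

\begin{table*}[t]
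\centering
\begin{tabular}{l|c|c|c}
\hline
Method & Work qubits & \CX count & Case $L=2^{\Theta(n)}$\\
\hline
Multiplexors~\cite{Sze} & $0$ & $2^k(2n+1)-n-2$ & $O(L\log L)$\\
Unary iteration~\cite{Babbush} & $O(k)$ & $O(nL)$ & $O(L\log L)$\\
Boolean oracles~\cite{NieZi} & $\mathrm{poly}(k)$ & $O(nL/\log k)$ &
 $O(L\log L/\log\log L)$\\
Boolean oracles~\cite{NieZi,Lupanov} & $L^{\Omega(1)}$ & $O(nL/\log L)$ &
 $O(L)$\\
This work, Eq.~\eqref{eq:upper} & $0$ & $O(n+nL/\log(nL))$ & $O(L)$\\
Lower bound, Appendix~\ref{app:lower} & any & $\Omega(n+nL/\log(nL))$ &
 $\Omega(L)$\\
\hline
\end{tabular}
\caption{Worst-case cost of \select for $L\le4^n$ Pauli strings on $n$ qubits,
with $k=\lceil\log L\rceil$.}
\label{tab:asym}
\end{table*}

Table~\ref{tab:asym} compares these bounds with earlier work. Its last column
covers operators with exponentially many terms, as can arise when a Taylor
series is collapsed into a single LCU. There, \select costs no more than
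\prepare, up to a constant factor. The construction is also insensitive to
connectivity. Appendix~\ref{app:line} shows that $O(nL/\log L)$ nearest-neighbor
\CX gates suffice on a line, which is optimal whenever $n\le L^{O(1)}$.

At accessible sizes, Eq.~\eqref{eq:walk} is the better of our two counts.
Table~\ref{tab:finite} lists some values. They are evaluations of the formulas,
and we report no simulations or experiments. The first two rows have the
register sizes of the reduced and the full Rabi-Hubbard propagator in
Ref.~\cite{Sze}.

\begin{table}[b]
\centering
\begin{tabular}{rr|r|r}
\hline
$k$ & $n$ & Ref.~\cite{Sze}, Eq.~\eqref{eq:sze} &
 This work, Eq.~\eqref{eq:walk}\\
\hline
4 & 5 & 169 & 134\\
9 & 5 & 5\,625 & 3\,710\\
12 & 12 & 102\,386 & 60\,158\\
20 & 32 & 68\,157\,406 & 36\,962\,302\\
\hline
\end{tabular}
\caption{Upper bounds on the \CX count of \select without work qubits, valid for
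every list of Pauli strings.}
\label{tab:finite}
\end{table}

These are worst-case figures, and particular instances can be much cheaper. For
example, every string retained in the reduced propagator of Ref.~\cite{Sze} is,
up to a phase, of the form
\begin{equation}
X_1^{\ell_0}Z_1^{\ell_1}(X_3X_4)^{\ell_2}Z_4^{\ell_3}.
\end{equation}
Using the exponents as the address, in the manner of Refs.~\cite{Nibbi,Huang},
gives a \select with five controlled Pauli gates and one diagonal gate, or 19
\CX gates in all.

Equation~\eqref{eq:B} also settles the ancilla-free cost of three other tasks,
as we show in Appendix~\ref{app:more}. First, the oracle
$\ket x\ket t\mapsto\ket x\ket{t\oplus f(x)}$ of a $k$-bit Boolean function has
worst-case cost $\Theta(2^k/k)$. The previous bound with $\mathrm{poly}(k)$ work
qubits was $O(2^k/\log k)$~\cite{NieZi}. Second, a permutation of $n$-bit
strings has worst-case cost $\Theta(2^n)$, compared with the earlier
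ancilla-free bound $O(n2^n/\log n)$~\cite{Zakablukov,LiLuo}. Third, an $n$-qubit
state with $d$ nonzero amplitudes can be prepared at cost $O(n+nd/\log(nd))$
whenever $n\ge2\lceil\log d\rceil+4$. Li and Luo~\cite{LiLuo} obtained
$O(n+nd/\log n)$ without work qubits, and showed that $\Theta(n+nd/\log(nd))$ is
the optimum with unlimited work qubits. They asked whether
$\Omega(n+nd/\log(n+m))$ is a lower bound for all circuits with $m$ work qubits.
Our result shows that it is not.

\section{Discussion}\label{sec:discussion}

We have determined, up to a constant factor, the number of two-qubit gates
needed to select among arbitrary Pauli strings and to block encode their sum.
The optimum is reached on the address and system qubits alone. The factor
$\log L$ that earlier circuits gain from a large workspace is gained here from
the precision of the rotation angles.

The optimal circuit is not a near-term method. With $b=4$, $s=5$ and $q=22$, so
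that $k=47$, Appendix~\ref{app:signs} gives $R=90\,657$, and
Eq.~\eqref{eq:Bexact} is about $0.97\times2^k$. This is only just below the cost
of an ordinary multiplexed rotation. For present devices, the relevant
improvement is the constant factor in Eq.~\eqref{eq:walk}, and methods that use
work qubits or the structure of the operator may do better still. Nor does the
saving carry over to non-Clifford counts. Over a fixed finite gate set and
without work qubits, there are only $(n+k)^{O(g)}$ circuits of $g$ gates, so
$\Omega(nL/\log(n+k))$ gates are necessary. Finally, our lower bounds concern
unitary circuits and worst-case sums. They do not cover measurement with
feedforward, or the propagator of any particular Hamiltonian.

Two questions remain. One is the optimal leading constant. The factor 25 in
Eq.~\eqref{eq:B} is the product of $5/4$ from the encoding, $2$ from the
cancellation step and $10$ from the ratio $k/b$, and an encoding with a smaller
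ratio would make the method useful at smaller sizes. The other is whether the
optimal gate count can be combined with optimal depth.

\onecolumngrid
\appendix

\section{Multiplexor compilation}

\subsection{Walks on the cube}\label{app:walk}

For $k=1$, take $\mathcal D=\{\emptyset\}$ and $\Lambda=0$, which gives cost
one. For $k\ge2$, let $\mathcal D$ be a face of dimension $k-1$ containing the
empty set, traversed by a cyclic Gray code. Then
$\Lambda=|\mathcal D|=2^{k-1}$, and the cost is $\frac32\,2^k$.

Now let $4\le2^\rho\le k$ and $\nu=2^\rho-1$. The Hamming code
$\mathcal H\subset\F_2^\nu$ has dimension $\nu-\rho$, and every vector is within
distance one of a codeword. It is spanned by its words of weight three. Indeed,
any two positions lie in such a word, so the weight of a nonzero codeword can
always be lowered by adding one.

Take $\mathcal D=\F_2^{k-\nu}\times\mathcal H$, which has $2^{k-\rho}$ elements.
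Order a basis of $\mathcal D$ with $k-\nu$ unit vectors first and $\nu-\rho$
words of weight three last, and traverse $\mathcal D$ by the cyclic reflected
Gray code in this basis. Of the $2^{k-\rho}$ steps, exactly $2^{\nu-\rho}$ use
one of the last $\nu-\rho$ basis vectors, and each of those takes three edges of
the cube. Hence $\Lambda=2^{k-\rho}+2\cdot2^{\nu-\rho}$, and
\begin{equation}
2\Lambda+2^k-|\mathcal D|=2^k+2^{k-\rho}+2^{\nu-\rho+2},
\end{equation}
as stated in Eq.~\eqref{eq:mu}. For $k\ge8$, the largest $\rho$ with
$2^\rho\le k/2$ gives $\mu_k\le(1+4/k)2^k+2^{k/2}$.

\subsection{The sign identity}\label{app:signs}

Let $\Omega$ be a set of $6b$ elements, and let $\theta$ be a real function on
its subsets of size $b$. For each $U\subseteq\Omega$ with $|U|\le b$, define
\begin{equation}
c_U=\sum_{S'\supseteq U,\ |S'|=b}\theta(S').
\end{equation}
Fix a set $S$ of size $b$ and a subset $V\subseteq S$. The sum of
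$(-1)^{|U\setminus S|}c_U$ over all $U$ with $U\cap S=V$ and $|U|\le b$ is a
linear combination of the values $\theta(S')$. The coefficient of $\theta(S')$
is zero unless $V\subseteq S'$. In that case, writing $U=V\cup Q$, it equals
\begin{equation}
\sum_{Q\subseteq S'\setminus S}(-1)^{|Q|}.
\end{equation}
This is one if $S'\subseteq S$ and zero otherwise. Since $|S'|=|S|$, only $S'=S$
contributes, and
\begin{equation}\label{eq:reed}
\sum_{U:\ U\cap S=V,\ |U|\le b}(-1)^{|U\setminus S|}c_U=\theta(S)
\qquad\text{for every }V\subseteq S.
\end{equation}
Thus each $S$ partitions the coefficients into $2^b$ classes, and each class
alone recovers $\theta(S)$. Reduced modulo two, this is the recovery rule of
Refs.~\cite{Reed,Vajha}.

Number the subsets of $S$ from $0$ to $2^b-1$. Set
$\sigma_U(S,y)=(-1)^{|U\setminus S|}$ if the number of $U\cap S$ is less than
$y$, and $\sigma_U(S,y)=-(-1)^{|U\setminus S|}$ otherwise. By
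Eq.~\eqref{eq:reed}, $y$ classes contribute $\theta(S)$ and the other $2^b-y$
contribute $-\theta(S)$, so
\begin{equation}\label{eq:block}
\sum_{|U|\le b}\sigma_U(S,y)\,c_U=(2y-2^b)\,\theta(S).
\end{equation}

This encodes $M=\binom{6b}b$ values in $G=\sum_{j\le b}\binom{6b}j$
coefficients. For $1\le j\le b$,
\begin{equation}
\binom{6b}{j-1}\bigg/\binom{6b}j=\frac j{6b-j+1}<\frac15,
\end{equation}
and summing the geometric series gives $G\le\frac54M$. The binomial theorem
gives $M(1/6)^b(5/6)^{5b}\le1$, so $M\le(6^6/5^5)^b<15^b$.

Finally, divide the $16^b$ values of $a$ into $\lceil16^b/M\rceil$ groups of at
most $M$ values. Within each group, assign distinct sets $S$ to the values of
$a$, set $\theta=0$ on unused sets, and form the $G$ coefficients above. The
index $u$ in Eq.~\eqref{eq:signs} runs over pairs consisting of a group and a
set $U$. For the group containing $a$, we use the signs $\sigma_U(S,y)$, where
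$S$ is the set assigned to $a$. For every other group, we use the signs
$\sigma_U(S_0,2^{b-1})$ for some fixed $S_0$, so that its contribution vanishes
by Eq.~\eqref{eq:block}. This proves Eq.~\eqref{eq:signs} with
\begin{equation}
R=\lceil16^b/M\rceil\,G\le\tfrac54(16^b+M)\le\tfrac54(16^b+15^b).
\end{equation}

\subsection{Wide system registers}\label{app:wide}

Suppose that $n\ge2^k$. We implement $\prod_jZ_j^{g_j(\ell)}$ by grouping equal
patterns, as in the synthesis of linear reversible circuits~\cite{PMH}. Divide
the addresses into batches of at most $\lceil\frac12\log n\rceil$. For a given
batch, put two system qubits in the same class if their functions $g_j$ agree on
the batch. There are at most $2\sqrt n$ classes.

Choose a representative of each class, and apply a \CX gate to it from every
other member. Between this network and its inverse, a $Z$ gate on the
representative acts as the product of $Z$ over the class. For each address
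$\ell$ in the batch and each class with $g_j(\ell)=1$, we apply $Z$ to the
representative, controlled on the address being $\ell$. Since $k\le\log n$, the
batch costs
\begin{equation}
2n+O(\sqrt n\,k^2\log n)=O(n).
\end{equation}
There are $O(1+L/\log n)$ batches. The $X$ part follows by Hadamard conjugation,
and the final diagonal gate costs $2^k-2<n$. The total is $O(n+nL/\log n)$.

\subsection{Nearest-neighbor gates}\label{app:line}

A multiplexed rotation with $j$ controls has cost $O(2^j)$ on a line, once the
controls are next to the target (see also Ref.~\cite{Bergholm}). Indeed, in the
Gray code the control at distance $i$ is used at most $2^{j-i}+1$ times, and
each use costs $O(i)$ nearest-neighbor gates.

The circuit of Sec.~\ref{sec:rot} acts on $k+1$ qubits. It consists of
$2^{5b}\,\mathrm{poly}(k)\le2^{k/2}\,\mathrm{poly}(k)$ multiplexed rotations and
other one- and two-qubit gates. Arranging the qubits for each of these, and
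restoring the order afterwards, takes $O(k^2)$ swaps. The circuit therefore
still costs $O(2^k/k)$. In the same way, the final diagonal gate costs $O(2^k)$.
Placing the address register at one end of the line, and moving it past all
system qubits and back, takes $O(nk)$ swaps. As $k\le2n$, the total for \select
is $O(n2^k/k)$.

\section{Lower bounds}\label{app:lower}

We use the standard method of discretizing gates and counting
circuits~\cite{Knill,LiLuo}. Let $0<\eta\le1$, and consider $N$ operators on
$n'$ qubits whose pairwise distances are at least $\eta$. Suppose that each is
encoded to error $\eta/8$ by a circuit with at most $g$ two-qubit gates. Put
$h=g+n'+1$.

First we bring the circuits to a common form. Single-qubit gates can be absorbed
into two-qubit gates, except on qubits that no two-qubit gate touches. Untouched
ancillas only multiply the encoded block by a scalar of modulus at most one,
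which a single ancilla can reproduce. We regard the remaining single-qubit
gates, at most $n'+1$ of them, as two-qubit gates. After padding, each circuit
has $h$ two-qubit gates on $2h$ qubits, and there are at most $(2h)^{2h}$
layouts.

The group $U(4)$ lies in the unit ball of a real normed space of dimension 32.
By the volume bound, it has a $\delta$-net of at most $(3/\delta)^{32}$ elements
for $\delta\le1$. Take $\delta=\eta/(8h)$, and round every gate to the net. This
changes each circuit by at most $\eta/8$. Two operators with the same rounded
circuit would be within distance $\eta/2$, so the rounded circuits are all
different. Hence $N\le(2h)^{2h}(24h/\eta)^{32h}$, which implies
\begin{equation}\label{eq:count}
\log N\le34\,h\log(24h/\eta).
\end{equation}

We apply this to the ordered lists $(P_0,\dots,P_{L-1})$ of distinct Pauli
strings without phases. Their number is $N=\prod_{j<L}(4^n-j)$. The geometric
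mean of these factors is at least $(4^n!)^{1/4^n}\ge4^n/e$, so
$\log N\ge nL/2$. For any operator $O$ and Pauli string $P$, we have
$\|O\|\ge2^{-n}|\mathrm{tr}(PO)|$. Different lists therefore give \select
operators at distance at least one, and for the first task we take $\eta=1$ and
$n'=n+k\le3n$.

For the second task, associate with each list the operator
$\Upsilon=\sum_\ell(\ell+1)P_\ell$, which has $|\alpha|_1=L(L+1)/2\le L^2$. Two
different lists give operators that differ by at least one in some Pauli
coefficient. We can thus take $\eta=1/L^2$ and $n'=n$.

In both cases, Eq.~\eqref{eq:count} gives $nL\le68\,h\log(24hL^2)$. If
$h\le nL$, the logarithm is at most $8\log(nL)$. Whether or not $h\le nL$, it
follows that
\begin{equation}\label{eq:h}
g+4n\ge h\ge\frac{nL}{544\log(nL)} .
\end{equation}

It remains to show that the worst-case count also satisfies $g\ge n/2$. Consider
$\Pi=(I+Z^{\otimes n})/2$. If some system qubit is touched by no two-qubit gate,
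the encoded block has the form $V\otimes O$, with $V$ unitary on that qubit. The
all-zero state and the state with only that qubit flipped then have images of
equal norm. Under $\Pi$, their images have norms one and zero, so the error is
at least $1/2$. Encoding $\Pi$ therefore needs at least $n/2$ two-qubit gates.
The same holds for \select with $P_0=I$ and $P_1=Z^{\otimes n}$, because two
Hadamard gates turn it into an encoding of $\Pi$ with no larger error. Combining
$g\ge n/2$ with Eq.~\eqref{eq:h} gives $9g\ge nL/[544\log(nL)]$, and hence
$g=\Omega(n+nL/\log(nL))$.

\section{Boolean oracles, permutations and sparse states}\label{app:more}

\subsection{Boolean oracles}

Up to Hadamard gates on the target, the oracle of $f$ is the diagonal gate
$e^{i\pi G_0}$ on $k+1$ bits, where $G_0=x_{k+1}f(x_1,\dots,x_k)$. Let $G_j$ be
the sum of $G_0$ over its last $j$ bits. For $0\le j\le k$, let
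$\Delta_j=G_j(\cdot,0)-G_j(\cdot,1)$, which is a function of the first $k-j$
bits. Then $G_j=\frac12G_{j+1}+\frac12(-1)^{x_{k+1-j}}\Delta_j$, and so
\begin{equation}
G_0=2^{-k-1}G_{k+1}+\sum_{j=0}^k2^{-j-1}(-1)^{x_{k+1-j}}\Delta_j .
\end{equation}
The first term is a constant. The $j$th term of the sum gives a multiplexed $Z$
rotation with $k-j$ controls. Since $\Delta_j+2^j$ is an integer between $0$ and
$2^{j+1}$, its binary expansion splits this rotation into one single-qubit gate
and $j+2$ two-valued rotations. The term $j=k$ needs no \CX gate. Using
$(j+1)(k-j)\ge k$ for $j<k$, the total cost is at most
\begin{equation}
\sum_{j=0}^{k-1}(j+2)B_{k-j}
=O\!\left(\frac{2^k}k\sum_{j\ge0}\frac{(j+1)(j+2)}{2^j}\right)
=O\!\left(\frac{2^k}k\right).
\end{equation}
Equation~\eqref{eq:count} with $N=2^{2^k}$ and $\eta=1$ gives the matching lower
bound.

\subsection{Permutations}

Every permutation of $\{0,1\}^n$ is a product of at most $2n-1$ gates, each of
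which adds to one bit a Boolean function of the other $n-1$ bits~\cite{DeVos}.
Each gate costs $O(2^n/n)$, so the permutation costs $O(2^n)$.
Equation~\eqref{eq:count} with $N=(2^n)!$ and $\eta=1$ gives $\Omega(2^n)$.

\subsection{Sparse states}

Let $\kappa=\lceil\log d\rceil+2$, and assume $n\ge2\kappa$. If $d<n^2$, the
ancilla-free bound $O(n+nd/\log n)$ of Ref.~\cite{LiLuo} is already of the
claimed order. Suppose then that $d\ge n^2$. We compress the support into
$\kappa$ qubits by the displacement method of perfect
hashing~\cite{TarjanYao,Pagh}.

Apply a uniformly random invertible linear map over $\F_2$, and write each
string of the support as $(u,v,v')$, where $u$ and $v$ have $\kappa$ bits each.
Two distinct strings agree on a given set of $j$ coordinates with probability at
most $2^{-j}$. The probability that some pair agrees on $(u,v)$ is thus at most
$1/32$, and the expected number of pairs that agree on $v$ is at most $d/8$. By
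Markov's inequality, there is a map for which no pair agrees on $(u,v)$ and at
most $d/2$ pairs agree on $v$. It costs $O(n^2)$ \CX gates by Gaussian
elimination.

Group the strings by $v$, and order the groups by size,
$s_1\ge s_2\ge\cdots$. For each group in turn, choose a shift
$\tau(v)\in\{0,1\}^\kappa$ so that the values $u\oplus\tau(v)$ avoid those of
the earlier groups. For group $i$, at most $s_i\sum_{j<i}s_j$ shifts are
excluded. This is less than $d$ if $s_i=1$. Otherwise, it is at most
\begin{equation}
\sum_{j:\,s_j\ge2}s_j^2\le4\sum_j\binom{s_j}2\le2d<2^\kappa ,
\end{equation}
so a valid shift always exists.

Using $\kappa$ Boolean oracles, replace $u$ by $u\oplus\tau(v)$. The new value
of $u$ determines $(v,v')$ on the support, so another $n-\kappa$ oracles
controlled by $u$ set these bits to zero. What remains is a state of $\kappa$
qubits, which can be prepared with $O(2^\kappa)$ gates. Preparing that state and
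reversing the compression costs
\begin{equation}
O\!\left(2^\kappa+\frac{n2^\kappa}\kappa+n^2\right)
=O\!\left(\frac{nd}{\log(nd)}\right),
\end{equation}
where we used $n^2\le d\le2^n$.

\end{document}
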